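\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\title{Vertices of small degree in minimal fractional factor-critical and extendable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{fractional $(p,k)$-extendable} if deleting any $p$ vertices, and then the ends of any $k$ independent edges, leaves a graph with a fractional perfect matching. It is \emph{minimal} if it loses this property whenever an edge is deleted. For $k=0$ these are the $p$-$\{1,2\}$-factor critical graphs. It has been conjectured that the minimal ones have minimum degree $p+1$ or $p+2$, and Pereyra [arXiv:2603.10317] verified this under a planarity assumption. We prove that, for $p+2k\ge1$, every minimal fractional $(p,k)$-extendable graph has a vertex of degree at most $p+2k+1$, unless all of its components are complete graphs of order $p+2k+3$. The bound is sharp. This settles the conjecture and determines when each of its two values occurs. It also proves, for graphs of every order, the fractional form of the upper bound $2k+1$ proposed by Lou and Yu for minimal $k$-extendable graphs of order at most $4k$. Moreover, a connected minimal fractional $(p,k)$-extendable graph has linearly many edges, and linearly many vertices of degree at most $p+2k+2$.
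\end{abstract}

\section{Introduction}

All graphs are finite and simple. Our terminology on matchings is that of \cite{LP86}. We write $d(u)$ for the degree of a vertex $u$ and $\delta(G)$ for the minimum degree of a graph $G$. A \emph{$k$-matching} is a matching with $k$ edges, and $V(M)$ is the set of vertices covered by a matching $M$. A graph with a given property is \emph{minimal} if the deletion of any one edge destroys the property.

A graph is \emph{$p$-factor-critical} if the deletion of any $p$ vertices leaves a graph with a perfect matching. A connected graph with at least $2k+2$ vertices is \emph{$k$-extendable} if it has a $k$-matching and each of its $k$-matchings lies in a perfect matching \cite{Plummer80}. Favaron and Shi \cite{FS98} asked whether every minimal $p$-factor-critical graph has minimum degree $p+1$, and a positive answer was given recently in \cite{FSproof}. For bipartite extendable graphs, Lou proved the following.

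\begin{thm}[\cite{Lou99}]\label{thm:Lou}
A minimal $k$-extendable bipartite graph has minimum degree $k+1$, and its vertices of degree at least $k+2$ induce a forest.
\end{thm}

Less is known about nonbipartite extendable graphs. He, Lu and Xue \cite{HLX26} showed that a minimal $1$-extendable graph has minimum degree $2$ or $3$. Lou and Yu \cite{LY04} conjectured that a minimal $k$-extendable graph with at most $4k$ vertices has minimum degree $k+1$, $2k$ or $2k+1$; see \cite{GH26,LYwork} for recent work on this conjecture.

We study the fractional versions of these problems. A \emph{fractional perfect matching} assigns nonnegative weights to the edges so that the weights at each vertex sum to $1$. A graph has one if and only if it has a \emph{$\{1,2\}$-factor}, that is, a spanning subgraph whose components are single edges and cycles. A graph of order greater than $p$ is \emph{$p$-$\{1,2\}$-factor critical} if the deletion of any $p$ vertices leaves a graph with a $\{1,2\}$-factor. Such a graph need not be $p$-factor-critical, so the result of \cite{FSproof} does not apply to it.

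\begin{conj}[see \cite{Pereyra26}]\label{conj:main}
Every minimal $p$-$\{1,2\}$-factor critical graph $G$ satisfies $p+1\le\delta(G)\le p+2$.
\end{conj}

Pereyra \cite{Pereyra26} proved Conjecture \ref{conj:main} for graphs that become planar after the deletion of any $p$ vertices.

As Liu and Yu \cite{LiuYu01} did for ordinary matchings, we treat vertex deletion and matching extension together. Let $p$ and $k$ be nonnegative integers. A graph $G$ with at least $p+2k+2$ vertices is \emph{fractional $(p,k)$-extendable} if, for every set $P$ of $p$ vertices, $G-P$ has a $k$-matching, and $G-P-V(M)$ has a fractional perfect matching for every $k$-matching $M$ of $G-P$. The case $k=0$ gives the $p$-$\{1,2\}$-factor critical graphs. The case $p=0$ gives the \emph{fractional $k$-extendable} graphs of Ma and Liu \cite{ML04}. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $p+2k\ge1$ and let $G$ be a minimal fractional $(p,k)$-extendable graph. Then $\delta(G)\le p+2k+1$, unless every component of $G$ is isomorphic to $K_{p+2k+3}$.
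\end{thm}

The first part of the next corollary proves Conjecture \ref{conj:main} in an exact form. (The conjecture is trivial for $p=0$, when $G$ is its own $\{1,2\}$-factor.)

\begin{cor}\label{cor:main}
Let $p$ and $k$ be positive integers.\\
{\rm (i)} A minimal $p$-$\{1,2\}$-factor critical graph has minimum degree exactly $p+1$, unless it is a disjoint union of copies of $K_{p+3}$.\\
{\rm (ii)} A minimal fractional $k$-extendable graph has minimum degree at most $2k+1$, unless it is a disjoint union of copies of $K_{2k+3}$.
\end{cor}

\begin{remark}\label{rem:sharp}
Put $t=p+2k$. Disjoint unions of copies of $K_{t+3}$ are indeed minimal fractional $(p,k)$-extendable, since a triangle has a fractional perfect matching and a path on three vertices has none.

The bound $t+1$ is attained by graphs of arbitrarily large order. Take any $\lfloor t/2\rfloor$-regular graph, replace each vertex by two adjacent vertices, and replace each edge by all four edges between the corresponding pairs. If $t$ is odd, add one more vertex adjacent to all others. The resulting graph $G$ has $\delta(G)=t+1$, and every nonempty independent set $X$ has at least $|X|+t$ neighbors. So $G$ is fractional $(p,k)$-extendable by Theorem \ref{thm:Tutte} below. Every edge can be written as $uv$ with $d(u)=t+1$, and the $t$ neighbors of $u$ other than $v$ span a $k$-matching. Deleting these $t$ vertices isolates $u$ in $G-uv$. Hence $G$ is minimal.
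\end{remark}

If the degree is allowed to be larger by one, then there are many vertices of small degree.

\begin{thm}\label{thm:linear}
Let $p+2k\ge1$ and let $G$ be a connected minimal fractional $(p,k)$-extendable graph of order $n$. Then $G$ has at most $(p+2k+2)n$ edges, and at least
\[
\frac{p+1}{2p+2k+3}\,n
\]
vertices of degree at most $p+2k+2$.
\end{thm}

Section 2 gives Hall-type inequalities for fractional $(p,k)$-extendable graphs. In Section 3 we attach a vertex set to each edge of a minimal graph, and intersect the sets of edges with a common end. This kind of uncrossing goes back to Mader \cite{Mader72}. It was used for nonremovable edges of bipartite graphs by Lou \cite{Lou99} and by He, Lu and Zhang \cite[Lemma 3.3]{HLZ26}. The difficulty here is that the surplus of our sets can exceed the smallest surplus in the graph by as much as $k+1$, so submodularity alone does not control their intersections. Lemma \ref{lem:cross} overcomes this. Section 4 contains the proofs of the main results. In Section 5 we discuss ordinary $k$-extendable graphs, for which we obtain the bound $2k+1$ only in a special case.

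\section{Preliminaries}

Throughout the paper, $t:=p+2k\ge1$. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices that have a neighbor in $X$, and let $G[X]$ be the subgraph induced by $X$. The \emph{surplus} of an independent set $X$ is
\[
\sigma(X):=|N(X)|-|X|.
\]
For $u\in X$, a vertex $v$ is a \emph{private neighbor of $u$ in $X$} if $u$ is the only neighbor of $v$ in $X$. If $u$ has $m$ private neighbors in an independent set $X$, then
\begin{equation}\label{eq:private}
\sigma(X\setminus\{u\})\le\sigma(X)+1-m.
\end{equation}
A \emph{Hall pair} $(X,S)$ consists of a nonempty independent set $X$ and a set $S$ with $N(X)\subseteq S\subseteq V(G)\setminus X$. Its \emph{value} is $|S|-|X|$, which is at least $\sigma(X)$.

\begin{thm}[\cite{Tutte53}; see also {\cite[Chapter 6]{LP86}}]\label{thm:Tutte}
A graph has a fractional perfect matching if and only if $\sigma(X)\ge0$ for every independent set $X$.
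\end{thm}

We also use K\"onig's theorem: in a bipartite graph, the size of a maximum matching equals the size of a minimum vertex cover.

We say that a matching $M$ of a graph $H$ \emph{extends} if $H-V(M)$ has a fractional perfect matching. Every subset of a matching that extends also extends. The following is the fractional counterpart of a well-known fact from \cite{Plummer80}.

\begin{lem}\label{lem:smaller}
In a fractional $k$-extendable graph $H$, every matching with at most $k$ edges extends.
\end{lem}

\begin{proof}
Suppose that $1\le j\le k$ and that every $j$-matching extends. Let $M$ be a $(j-1)$-matching. As $M$ is not maximum, an augmenting path gives a $j$-matching $M'$ with $V(M)\subseteq V(M')$. The graph $H-V(M')$ is nonempty and has a fractional perfect matching, so it has an edge $f$. Now $M\cup\{f\}$ is a $j$-matching. It extends, and hence so does $M$. The lemma follows by downward induction on $j$.
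\end{proof}

\begin{lem}\label{lem:basic}
Let $(X,S)$ be a Hall pair of a fractional $(p,k)$-extendable graph $G$, and let $M$ be a matching of $G-X$ with at most $k$ edges. Then $|S\setminus V(M)|\ge|X|+p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:smaller}, $G-P-V(M)$ has a fractional perfect matching for every set $P$ of $p$ vertices outside $V(M)$. Fix $x\in X$. If $|S\setminus V(M)|<p$, then, as $|V(G)|\ge t+2$, we can choose $P$ to contain $S\setminus V(M)$ and to avoid $x$. This isolates $x$, which is impossible. So we can choose $P\subseteq S\setminus V(M)$, and Theorem \ref{thm:Tutte} gives the inequality.
\end{proof}

Call a fractional $(p,k)$-extendable graph \emph{admissible} if $p\ge1$, or if it is connected and nonbipartite.

\begin{lem}\label{lem:nobip}
Let $G$ be admissible and let $M$ be a matching with fewer than $k$ edges. Then no component of $G-V(M)$ is bipartite.
\end{lem}

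\begin{proof}
Let $M$ be a smallest counterexample, and let $H$ be a bipartite component of $G-V(M)$ with color classes $A$ and $B$. Since $M$ is disjoint from $A\cup B$, Lemma \ref{lem:basic} shows that both classes are nonempty, that $|B|\ge|A|+p$ and that $|A|\ge|B|+p$. Thus $p=0$ and $|A|=|B|$. So $G$ is connected and nonbipartite, and $M\ne\emptyset$.

Let $xy\in M$ and put $G':=G-V(M\setminus\{xy\})$. By the choice of $M$, the graph $G'$ has no bipartite component. By Lemma \ref{lem:smaller}, every matching of $G'$ with at most two edges extends in $G'$. We write $N'$ for neighborhoods in $G'$.

\medskip\noindent\textbf{Claim.} \emph{If $x$ is adjacent to $a\in A$, then $y$ has a neighbor in $B$, and $N'(y)\subseteq B\cup\{x,a\}$. The same holds with $x$ and $y$ interchanged, and with $A$ and $B$ interchanged.}

\smallskip
In $G'-x-a$, all neighbors of $B$ lie in $(A\setminus\{a\})\cup\{y\}$, a set of size $|B|$. As $xa$ extends, $y$ has a neighbor in $B$. If $y$ had a neighbor $z\notin B\cup\{x,a\}$ in $G'$, then $\{xa,yz\}$ would not extend. This proves the claim.

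\medskip
Since $H$ is not a component of $G'$, we may assume by the claim that $xa$ and $yb$ are edges, where $a\in A$ and $b\in B$. Then
\[
N'(y)\subseteq B\cup\{x,a\}\quad\text{and}\quad N'(x)\subseteq A\cup\{y,b\}.
\]
So $V(H)\cup\{x,y\}$ induces a component of $G'$. It is not bipartite, and hence $ya$ or $xb$ is an edge. By symmetry, let $ya$ be an edge. The claim, applied to $ya$, shows that $xb$ is an edge and that $N'(x)\subseteq B\cup\{y,a\}$. Applied to $xb$, it gives $N'(y)\subseteq A\cup\{x,b\}$. Therefore $N'(x)=\{y,a,b\}$ and $N'(y)=\{x,a,b\}$.

If $b$ has a neighbor $a'\in A\setminus\{a\}$, then deleting the ends of $xa$ and $ba'$ isolates $y$ in $G'$. If $a$ has a neighbor $b'\in B\setminus\{b\}$, then deleting the ends of $xb$ and $ab'$ does the same. Hence $V(H)=\{a,b\}$. As $xy$ was an arbitrary edge of $M$, no edge of $G$ leaves $V(M)\cup V(H)$. So $|V(G)|=2|M|+2\le2k$, a contradiction.
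\end{proof}

An independent set $X$ is \emph{tight} if there is a Hall pair $(X,S)$ of value $t$ such that $G[S]$ has a $k$-matching. In particular, a tight set has surplus at most $t$.

\begin{lem}\label{lem:Hall}
Let $(X,S)$ be a Hall pair of an admissible graph $G$, and let $F$ be a matching of $G[S]$ with $|F|\le k$. Then
\[
|S|-|X|\ge p+k+|F|.
\]
If equality holds, then $X$ is tight.
\end{lem}

\begin{proof}
Let $M'$ be any matching of $G-X$ with fewer than $k$ edges. Then some edge of $G-X-V(M')$ has an end in $S$. Otherwise every edge of $G-V(M')$ that meets $X\cup S$ would join $X$ to $S$, and a component meeting $X$ would be bipartite, contrary to Lemma \ref{lem:nobip}.

So $F$ can be enlarged, one edge at a time, to a $k$-matching $M$ of $G-X$ all of whose edges meet $S$. Then $|S\cap V(M)|\ge k+|F|$, and the inequality follows from Lemma \ref{lem:basic}. In the case of equality we have $|S\setminus V(M)|=|X|+p$. So the Hall pair $(X,S\cup V(M))$ has value $t$, and $X$ is tight.
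\end{proof}

\section{Edges of minimal graphs}

In this section, $G$ is a minimal fractional $(p,k)$-extendable graph that is admissible. Let $\sigma_0$ be the least surplus of a nonempty independent set of $G$. By Lemma \ref{lem:Hall},
\begin{equation}\label{eq:sigma0}
\sigma_0\ge p+k.
\end{equation}

A vertex $u$ \emph{owns} an edge $uv$ if $v$ is a private neighbor of $u$ in some tight set. An edge is \emph{neutral} if neither of its ends owns it.

\begin{lem}\label{lem:cert}
For every neutral edge $uv$ there are disjoint vertex sets $X$ and $S$ such that\\
{\rm (i)} $u,v\in X$, and every edge other than $uv$ with an end in $X$ has its other end in $S$;\\
{\rm (ii)} $|S|-|X|=t-1$, and $G[S]$ has a $k$-matching.
\end{lem}

\begin{proof}
For every set $P$ of $p$ vertices, $G-P$ has a $(k+1)$-matching, because deleting the ends of a $k$-matching leaves a nonempty graph with a fractional perfect matching. So $G-uv-P$ has a $k$-matching. By minimality, there are a set $P$ of $p$ vertices and a $k$-matching $M$ of $G-uv-P$ such that $H:=G-uv-P-V(M)$ has no fractional perfect matching. By Theorem \ref{thm:Tutte}, $H$ has an independent set $X$ with $|N_H(X)|<|X|$. Put $S:=P\cup V(M)\cup N_H(X)$. Then $|S|-|X|\le t-1$, and every edge other than $uv$ with an end in $X$ has its other end in $S$.

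By Lemma \ref{lem:Hall} with $F=M$, $(X,S)$ is not a Hall pair of $G$. So we may assume that $u\in X$ and $v\notin S$. Now $(X\setminus\{v\},S\cup\{v\})$ is a Hall pair of $G$, and $v$ is a private neighbor of $u$ in $X\setminus\{v\}$. Since $u$ does not own $uv$, Lemma \ref{lem:Hall} shows that this pair has value at least $t+1$. This is possible only if $v\in X$ and $|S|-|X|=t-1$.
\end{proof}

We call $(X,S)$ as in Lemma \ref{lem:cert} a \emph{certificate} of $uv$. The next lemma is the main step. It places no restriction on the surplus of $R$.

\begin{lem}\label{lem:cross}
Let $R$ be an independent set. Suppose that either\\
{\rm (a)} $X$ is a tight set that meets $R$, or\\
{\rm (b)} $(X,S)$ is a certificate of a neutral edge $uv$, and $u\in R$.\\
Then $\sigma(R\cap X)\le\sigma(R)$.
\end{lem}

\begin{proof}
In case (a), let $S$ be as in the definition of a tight set and put $\varepsilon:=0$. In case (b), put $\varepsilon:=1$. In both cases $|S|-|X|=t-\varepsilon$, and $G[S]$ has a $k$-matching $M$. Let
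\[
T:=N(R),\qquad C:=V(G)\setminus(R\cup T),\qquad D:=V(G)\setminus(X\cup S).
\]
Note that $v\in T\cap X$ in case (b). Define
\begin{equation}\label{eq:abc}
a:=|T\cap S|-|R\cap X|,\qquad b:=|R\cap S|-|T\cap X|,\qquad c:=|C\cap S|-|C\cap X|.
\end{equation}
Then $a+b+c=t-\varepsilon$. All neighbors of $R\cap X$ lie in $T\cap S$, except for $v$ in case (b). So $\sigma(R\cap X)\le a+\varepsilon$. Suppose, for a contradiction, that
\begin{equation}\label{eq:a}
a+\varepsilon\ge\sigma(R)+1.
\end{equation}

Let $\nu$ be the size of a maximum matching of $G[T\cup(C\cap S)]$. The sets
\begin{equation}\label{eq:join}
R\cup(C\cap X)\quad\text{and}\quad T\cup(C\cap S)
\end{equation}
form a Hall pair of value $\sigma(R)+c$. By Lemma \ref{lem:Hall}, $\sigma(R)+c\ge p+k+\min\{k,\nu\}$. Together with \eqref{eq:a}, this gives
\begin{equation}\label{eq:b}
b=t-(a+\varepsilon)-c\le k-1-\min\{k,\nu\}.
\end{equation}

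\medskip\noindent\textbf{Case 1.} $\nu\ge k$.

Then $b\le-1$. Put $d:=|T\cap D|-|R\cap D|$. Since $\sigma(R)=a-b+d$, inequality \eqref{eq:a} yields $d\le\varepsilon-2$. Let
\[
X^*:=X\cup(R\cap D)\quad\text{and}\quad S^*:=S\cup(T\cap D).
\]
There are no edges between $D$ and $X$, so all neighbors of $R\cap D$ lie in $T\setminus X\subseteq S^*$. Moreover,
\[
|S^*|-|X^*|=t-\varepsilon+d\le t-2,
\]
and $G[S^*]$ contains $M$. In case (a), $(X^*,S^*)$ is a Hall pair that violates Lemma \ref{lem:Hall}. In case (b), $(X^*\setminus\{v\},S^*\cup\{v\})$ is a Hall pair of value at most $t$. So $X^*\setminus\{v\}$ is tight by Lemma \ref{lem:Hall}. All neighbors of $v$ other than $u$ lie in $S$. Hence $u$ owns $uv$, a contradiction.

\medskip\noindent\textbf{Case 2.} $\nu<k$.

Then $b\le k-1-\nu$. Let $F$ be the set of edges of $M$ that have no end in $R$. Then $|R\cap S|\ge k-|F|$. Put $W:=S\setminus(R\cup V(F))$. Any matching between $T\cap X$ and $W$, together with $F$, is a matching of $G[T\cup(C\cap S)]$. So by K\"onig's theorem there is a set $A\subseteq(T\cap X)\cup W$ with $|A|\le\nu-|F|$ that covers all edges between $T\cap X$ and $W$. Let
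\[
Y:=(T\cap X)\setminus A\quad\text{and}\quad Z:=(R\cap S)\cup V(F)\cup(A\cap W).
\]
The set $Y$ is independent, as $Y\subseteq X\setminus R$. It is nonempty, since
\[
|T\cap X|=|R\cap S|-b\ge(k-|F|)-(k-1-\nu)>|A|.
\]
Every neighbor of $Y$ in $S$ belongs to $Z$, and $G[Z]$ contains $F$. Furthermore,
\[
|Z|-|Y|=b+2|F|+|A|\le k-1+|F|.
\]
By Lemma \ref{lem:Hall}, $(Y,Z)$ is not a Hall pair. So we are in case (b), and $v\in Y$. Then $(Y,Z\cup\{u\})$ is a Hall pair of value at most $k+|F|$. Thus equality holds in Lemma \ref{lem:Hall}, and $Y$ is tight. The only neighbor of $u$ in $X$ is $v$. Hence $v$ owns $uv$, a contradiction.
\end{proof}

\begin{cor}\label{cor:own}
Let a vertex $u$ own $m_1$ edges and be incident with $m_2$ neutral edges.\\
{\rm (i)} If $d(u)\ge t+2$ and $m_1\ge1$, then $m_1+m_2\le t+1-\sigma_0\le k+1$.\\
{\rm (ii)} If $d(u)\ge t+3$, then $m_2\le k+2$.
\end{cor}

\begin{proof}
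Let $uv_1,\dots,uv_m$ be these $m=m_1+m_2$ edges, with the owned ones listed first. We may assume that $m\ge1$. If $u$ owns $uv_i$, let $X_i$ be a tight set in which $v_i$ is a private neighbor of $u$. Otherwise let $(X_i,S_i)$ be a certificate of $uv_i$. Put $R_1:=X_1\setminus\{v_1\}$, and $R_i:=R_{i-1}\cap X_i$ for $2\le i\le m$. These are independent sets containing $u$, and $\sigma(R_m)\le\sigma(R_1)$ by Lemma \ref{lem:cross}.

We have $\sigma(R_1)\le t+1$, and $\sigma(R_1)\le t$ if $m_1\ge1$. So under either hypothesis $\sigma(R_m)<d(u)-1$, and hence $R_m\ne\{u\}$. Each $v_i$ is a private neighbor of $u$ in $R_m$. By \eqref{eq:private},
\[
\sigma_0\le\sigma(R_m\setminus\{u\})\le\sigma(R_1)+1-m.
\]
Both statements now follow from \eqref{eq:sigma0}.
\end{proof}

It remains to treat the graphs in which every nonempty independent set has surplus greater than $t$.

\begin{lem}\label{lem:complete}
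If $\sigma_0\ge t+1$, then every component of $G$ is isomorphic to $K_{t+3}$.
\end{lem}

\begin{proof}
There are no tight sets, so every edge is neutral. Also $\delta(G)\ge t+2$. Call a nonempty independent set \emph{exact} if its surplus is $t+1$. If $(X,S)$ is a certificate of $uv$, then $X\setminus\{v\}$ is exact and its neighborhood is $S\cup\{v\}$. In particular, every vertex lies in an exact set.

\medskip\noindent\textbf{Claim 1.} \emph{Let $R$ be exact, let $T:=N(R)$, and let $(X,S)$ be a certificate of an edge $uv$ with $u\in R$. Then $R\cap X$ and $R\setminus S$ are exact, and}
\[
|T\cap S|=|R\cap X|+t,\qquad |T\cap X|=|R\cap S|+1.
\]

Put $C:=V(G)\setminus(R\cup T)$ and define $a,b,c$ by \eqref{eq:abc}, so that $a+b+c=t-1$. Consider the Hall pairs
\[
\bigl(R\cap X,\ (T\cap S)\cup\{v\}\bigr),\qquad \bigl(R\setminus S,\ (T\setminus X)\cup\{v\}\bigr)
\]
and the Hall pair \eqref{eq:join}. Their values are $a+1$, $t+2+b$ and $t+1+c$, respectively. Each value is at least $t+1$, so $a\ge t$, $b\ge-1$ and $c\ge0$. Hence equality holds in all three inequalities, which proves the claim.

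\medskip\noindent\textbf{Claim 2.} \emph{$G$ is $(t+2)$-regular.}

\smallskip
Let $u$ be a vertex and let $R$ be a smallest exact set containing $u$. By Claim 1, $R\subseteq X$ for every certificate $(X,S)$ of an edge at $u$. So every neighbor of $u$ is a private neighbor of $u$ in $R$. By \eqref{eq:private}, $\sigma(R\setminus\{u\})\le t+2-d(u)\le0$. Hence $R=\{u\}$ and $d(u)=t+2$.

\medskip\noindent\textbf{Claim 3.} \emph{Every exact set is a single vertex.}

\smallskip
Otherwise let $R$ be a smallest exact set with at least two vertices. Let $u\in R$, $T:=N(R)$ and $B:=T\setminus N(u)$. By Claim 2, $|B|=|R|-1\ge1$. By \eqref{eq:private}, $u$ has at most one private neighbor in $R$. As $d(u)=t+2\ge3$, it has two neighbors $v$ and $v'$ that are not private. Let $(X,S)$ and $(X',S')$ be certificates of $uv$ and $uv'$.

The vertex $v$ has a neighbor in $R\setminus\{u\}$, and this neighbor lies in $S$. So the exact set $R\setminus S$ is a proper subset of $R$, and hence $R\setminus S=\{u\}$. By Claim 1, $|T\cap X|=|R|=|B|+1$. Since $T\cap X\subseteq B\cup\{v\}$, we get $B\subseteq X$. In the same way, $B\subseteq X'$. Thus $I:=(X\cap X')\setminus\{u\}$ is nonempty.

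Since $v\in S'$ and $v'\in S$, the set $I$ contains none of $u,v,v'$. So $I$ is independent and $N(I)\subseteq S\cap S'$. Apply Claim 1 to the exact set $X\setminus\{v\}$, whose neighborhood is $S\cup\{v\}$, and to the certificate $(X',S')$. It gives $|S\cap S'|+1=|I|+1+t$. Hence $\sigma(I)\le t$, a contradiction. This proves Claim 3.

\medskip
By Claim 3, a certificate $(X,S)$ of any edge $uv$ has $X=\{u,v\}$ and $|S|=t+1$. By Claim 2, both $u$ and $v$ are adjacent to all vertices of $S$. So adjacent vertices have the same closed neighborhood, and every component is a complete graph of order $t+3$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\delta(G)\ge t+2$. We have to show that every component of $G$ is $K_{t+3}$.

We first reduce to the admissible case. Suppose that $p=0$. Every component $H$ of $G$ has minimum degree at least $2k+2$, so it has a $k$-matching and is fractional $k$-extendable. If $H-e$ were fractional $k$-extendable for some edge $e$, then so would be $G-e$, by Lemma \ref{lem:smaller} applied to $H-e$ and to the other components. Hence every component is minimal, and we may assume that $G$ is connected. A bipartite graph with a fractional perfect matching has a perfect matching. So if $G$ were bipartite, it would be a minimal $k$-extendable graph, and Theorem \ref{thm:Lou} would give $\delta(G)=k+1$. Thus we may assume in all cases that $G$ is admissible.

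By Lemma \ref{lem:complete}, it suffices to prove that $\sigma_0\ge t+1$. Suppose that $g:=t-\sigma_0\ge0$, and let $R$ be a smallest nonempty independent set with $\sigma(R)=\sigma_0$. Since $|R|+\sigma_0=|N(R)|\ge t+2$, we have
\begin{equation}\label{eq:large}
|R|\ge g+2.
\end{equation}
By \eqref{eq:private} and the choice of $R$, no vertex of $R$ has a private neighbor in $R$.

Let $uv$ be an edge with $u\in R$. We claim that $v$ owns it. Otherwise $uv$ is owned by $u$ or is neutral. In the first case let $X$ be a tight set in which $v$ is a private neighbor of $u$. In the second case let $(X,S)$ be a certificate of $uv$. By Lemma \ref{lem:cross}, $\sigma(R\cap X)\le\sigma_0$, and so $R\subseteq X$. But then $v$ is a private neighbor of $u$ in $R$, a contradiction.

By Corollary \ref{cor:own}(i), each vertex of $N(R)$ therefore has at most $g+1$ neighbors in $R$. Counting the edges between $R$ and $N(R)$, we obtain
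\[
(\sigma_0+g+2)|R|\le(g+1)(|R|+\sigma_0).
\]
Hence $(\sigma_0+1)|R|\le(g+1)\sigma_0$, so $|R|<g+1$. This contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (ii) is the case $p=0$ of Theorem \ref{thm:main}. For (i), take $k=0$ in Theorem \ref{thm:main}, and note that Lemma \ref{lem:basic} with $|X|=1$ and $M=\emptyset$ gives $\delta(G)\ge p+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $U$ be the set of vertices of degree at least $t+3$, and let $L:=V(G)\setminus U$. We first show that
\begin{equation}\label{eq:sparse}
|E(G[U])|\le(k+1)|U|.
\end{equation}
If $G$ is not admissible, then it is a minimal $k$-extendable bipartite graph, and \eqref{eq:sparse} follows from Theorem \ref{thm:Lou}. So let $G$ be admissible. Let each edge of $G[U]$ that is not neutral give charge $1$ to an end that owns it, and let each neutral edge of $G[U]$ give charge $1/2$ to each end. In the notation of Corollary \ref{cor:own}, a vertex of $U$ receives at most $m_1+m_2/2$. This is at most $k+1$ if $m_1\ge1$, and at most $(k+2)/2\le k+1$ if $m_1=0$. So \eqref{eq:sparse} holds.

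At most $(t+2)|L|$ edges meet $L$. Hence $|E(G)|\le(k+1)|U|+(t+2)|L|\le(t+2)n$. Summing the degrees over $U$ gives
\[
(t+3)|U|\le2(k+1)|U|+(t+2)|L|,
\]
that is, $(p+1)(n-|L|)\le(p+2k+2)|L|$. The bound on $|L|$ follows.
\end{proof}

\section{A conjecture}

Corollary \ref{cor:main}(ii) suggests that the upper bound of Lou and Yu needs no restriction on the order.

\begin{conj}\label{conj:integral}
Every minimal $k$-extendable graph has minimum degree at most $2k+1$.
\end{conj}

This is true for $k=1$ by \cite{HLX26}. We have not proved it in general: an obstruction to a perfect matching may have nontrivial odd components, and Lemma \ref{lem:cross} does not cover these. The following special case does follow, by an argument on odd cycles due to Fulkerson, Hoffman and McAndrew \cite{FHM65}.

\begin{pro}
Conjecture \ref{conj:integral} holds for graphs in which any two vertex-disjoint odd cycles are joined by at least two edges.
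\end{pro}

\begin{proof}
Let $G$ be a minimal $k$-extendable graph with this property, where $k\ge1$. Then $G$ is fractional $k$-extendable. Suppose that $G-e$ is fractional $k$-extendable for some edge $e$, and let $M$ be a $k$-matching of $G-e$. The graph $G-e-V(M)$ has even order, so it has a $\{1,2\}$-factor with an even number of odd cycles. Split these cycles into pairs. The two cycles of a pair are joined by an edge other than $e$, and together with this edge they form a graph with a perfect matching. So $M$ lies in a perfect matching of $G-e$. As $G$ is $2$-connected \cite{Plummer80}, $G-e$ is connected. Hence $G-e$ is $k$-extendable, a contradiction.

Thus $G$ is a minimal fractional $k$-extendable graph. It is connected and has even order, so $\delta(G)\le2k+1$ by Corollary \ref{cor:main}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{FS98} O. Favaron, M. Shi, Minimally $k$-factor-critical graphs, Australas. J. Combin. 17 (1998) 89--97.

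\bibitem{FHM65} D. R. Fulkerson, A. J. Hoffman, M. H. McAndrew, Some properties of graphs with multiple edges, Canad. J. Math. 17 (1965) 166--177.

\bibitem{GH26} Z. Gan, Y. Huang, The minimum degree of minimally $k$-extendable graphs for some $k$, arXiv:2611.22690 (2026).

\bibitem{HLX26} X. He, F. Lu, J. Xue, Wheel-like bricks and minimal matching covered graphs, J. Graph Theory 111 (2026) 5--16.

\bibitem{HLZ26} X. He, F. Lu, H. Zhang, Adjacent vertices of small degree in minimal matching covered graphs, arXiv:2604.00361 (2026).

\bibitem{LiuYu01} G. Liu, Q. Yu, Generalization of matching extensions in graphs, Discrete Math. 231 (2001) 311--320.

\bibitem{Lou99} D. Lou, On the structure of minimally $n$-extendable bipartite graphs, Discrete Math. 202 (1999) 173--181.

\bibitem{LY04} D. Lou, Q. Yu, Connectivity of $k$-extendable graphs with large $k$, Discrete Appl. Math. 136 (2004) 55--61.

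\bibitem{LP86} L. Lov\'asz, M. D. Plummer, Matching Theory, Annals of Discrete Mathematics, vol. 29, North-Holland, 1986.

\bibitem{ML04} Y. Ma, G. Liu, Some results on fractional $k$-extendable graphs, Chinese J. Engrg. Math. 21 (2004) 567--573.

\bibitem{Mader72} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, Arch. Math. 23 (1972) 219--224.

\bibitem{Pereyra26} K. Pereyra, On the minimum degree of minimal $k$-$\{1,2\}$-factor critical $k$-planar graphs, arXiv:2603.10317 (2026).

\bibitem{Plummer80} M. D. Plummer, On $n$-extendable graphs, Discrete Math. 31 (1980) 201--210.

\bibitem{Tutte53} W. T. Tutte, The 1-factors of oriented graphs, Proc. Amer. Math. Soc. 4 (1953) 922--931.

\bibitem{FSproof} The minimum degree of minimal $k$-factor-critical graphs, preprint, arXiv:2612.42132.

\bibitem{LYwork} The minimum degree of minimally $k$-extendable graphs, preprint, arXiv:2612.50146.

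\end{thebibliography}
\end{document}
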